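\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}

\begin{document}

\begin{center}
\textbf{\Large A closed maximal eventually different family\\ from K\"onig's lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}

We give a short proof of the Horowitz--Shelah theorem on Borel maximal
eventually different families. Our family is closed, and its maximality
comes down to K\"onig's lemma.%
\footnote{ 

2020 Mathematics Subject Classification: 03E15, 03E05, 03E25.

Keywords: MED families, closed sets, K\"onig's lemma.}
\end{center}

\section*{Introduction}

Zorn's lemma produces maximal families of many kinds, but says nothing
about whether they can be described explicitly. For infinite maximal
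almost disjoint (mad) families of subsets of $\omega$, Mathias found an
obstruction:

\textbf{Theorem [Ma]:} A mad family cannot be analytic.

For functions the answer is different. Two elements of $\omega^\omega$
are \emph{eventually different} if they agree at only finitely many
points. A set $\mathcal F\subseteq\omega^\omega$ of pairwise eventually
different functions is a \emph{maximal eventually different} (MED) family
if every $f\in\omega^\omega$ agrees infinitely often with some member of
$\mathcal F$. Horowitz and Shelah proved the first theorem below. They
announced the existence of a closed example, and Schrittesser proved it.

\textbf{Theorem [HwSh]:} In $ZF$, some MED family is Borel.

\textbf{Theorem [Sc1], [Sc2]:} In $ZF$, some MED family is closed, and
even $\Pi^0_1$.

This note gives one short proof of both theorems. Like the earlier proofs,
it follows a plan due to Horowitz and Shelah. Start from the function that
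lists the codes of the initial segments of $f$, and overwrite it with $f$
on part of a set $T_f$, where the sets $T_f$ are almost disjoint.
Overwriting is safe on an antichain of a certain partial order on $T_f$.
If this order has an infinite chain, then $f$ already agrees infinitely
often with some list of codes.

The work in the earlier proofs lies in choosing the antichain. In [HwSh]
this is done with a Borel version of Ramsey's theorem and several further
case distinctions. In [Sc1], the simplest earlier proof of the Borel
theorem that we know, one takes the set of maximal elements, provided it
is infinite. The choice depends on all of $f$. A quantifier count shows
that the family is $\Sigma^0_3\vee\Pi^0_3$, and a second construction
turns it into a closed one. In [Sc2] a closed family is obtained directly,
by letting an additional real parameter name the antichain. Congruence
conditions on this real are then needed to keep the candidates almost
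disjoint, and maximality needs a dichotomy adapted to those conditions.
Recent accounts of the constructions of [Sc1] and [Sc2] appear in [Sb] and
[Mc], respectively.

Our observation is that no antichain has to be chosen. The order is a
tree, and we put into the family \emph{one function for each of its
levels}, whether that level is finite or infinite. Levels are antichains,
they are pairwise disjoint, and membership in a level is decided by a
finite part of $f$. So each value of each function is given by a finite
count, and closedness is immediate. If no level is infinite, K\"onig's
lemma supplies the chain. This removes the selection step, the quantifier
count and the second construction of [Sc1], as well as the real parameter
and the congruence conditions of [Sc2].

The use of levels is the only new ingredient. The order $<_f$ below and
the device of leaving the even coordinates untouched come from [Sc1]. The
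idea of attaching several members of the family to one $f$ comes from
[Sc2]. That $<_f$ is tree-like is noted in [HLSZ].

\section*{The proof}

\textbf{Theorem 1 ($ZF$):} The Baire space $\omega^\omega$ contains a MED
family that is closed, and hence Borel. In fact the family is $\Pi^0_1$.

By a \emph{tree} we mean a strict partial order in which the predecessors
of each element form a finite chain; several roots are allowed. Its
\emph{$k$-th level} is the set of elements with exactly $k$ predecessors,
so distinct elements of a level are incomparable. K\"onig's lemma says
that an infinite tree whose levels are all finite has an infinite
increasing sequence. For a tree on a subset of $\omega$ this needs no
choice: take the least root with infinitely many elements above it, then
its least immediate successor with the same property, and so on.

\textbf{Definition and claim 2:} a. For $s\in\omega^n$ let
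$\#s=\prod_{i<n}p_i^{s(i)+1}$, where $p_0<p_1<\cdots$ are the odd primes.
Thus $\#$ is an injection of $\omega^{<\omega}$ into the odd numbers, and
$\#s$ exceeds the length of $s$.

b. For $f\in\omega^\omega$ let $T_f=\{\#(f\res i):i<\omega\}$. This is an
infinite set of odd numbers, and $T_f\cap T_h$ is finite whenever
$f\neq h$.

c. For $m,n\in T_f$ let $m<_f n$ iff $m<n$ and there is $s\in\omega^n$
such that
\[
f(n)=\#s\quad\text{and}\quad f(m)=\#(s\res m).
\]

d. $(T_f,<_f)$ is a tree.

\textbf{Proof (of clause (d)):} Let $s$ witness $m<_f n$, and let
$l\in T_f$ with $l<m$. Since $\#$ is injective, $l<_f m$ and $l<_f n$ are
each equivalent to $f(l)=\#(s\res l)$, and hence to each other. One
direction gives transitivity. The other shows that the predecessors of
$n$, which are all smaller than $n$, form a chain. $\square$

\textbf{Definition 3:} Given $x\in\omega^\omega$, write
$x=\langle k\rangle\conc f$ with $k\in\omega$ and $f\in\omega^\omega$.
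Let $L_x$ be the $k$-th level of $(T_f,<_f)$, and put
\[
g_x(n)=
\begin{cases}
f(n) & \text{if } n\in L_x,\\
\#(x\res n) & \text{otherwise.}
\end{cases}
\]
Let $\mathcal F=\{g_x:x\in\omega^\omega\}$.

The next claim proves Theorem 1.

\textbf{Claim 4:} a. $\mathcal F$ is closed, and indeed $\Pi^0_1$.

b. If $x\neq y$, then $g_x$ and $g_y$ are eventually different.

c. Every $f\in\omega^\omega$ agrees infinitely often with some $g_x$.

\textbf{Proof:} a. For $x=\langle k\rangle\conc f$, the value $g_x(n)$ is
computed from $k$ and $f\res(n+1)$, so $x\mapsto g_x$ is continuous.
Define a continuous map $R:\omega^\omega\to\omega^\omega$ by
$R(g)(i)=s(i)$ if $g(2i+2)=\#s$ for some $s\in\omega^{2i+2}$, and
$R(g)(i)=0$ otherwise. As $L_x$ contains no even number, $R(g_x)=x$. Hence
\[
\mathcal F=\{g\in\omega^\omega: g=g_{R(g)}\},
\]
which is closed. It is $\Pi^0_1$ because both maps are computable.

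b. Let $x=\langle k\rangle\conc f$ and $y=\langle l\rangle\conc h$.
Outside $L_x\cup L_y$ the two functions agree only finitely often, since
$x\res n\neq y\res n$ for large $n$. The set $L_x\cap L_y$ is finite: if
$f\neq h$ this follows from 2(b), and if $f=h$ then $L_x$ and $L_y$ are
different levels of one tree.

Suppose that $g_x$ and $g_y$ agree at two points $m<n$ of
$L_x\setminus L_y$. Then $f(m)=\#(y\res m)$ and $f(n)=\#(y\res n)$, so
$m<_f n$. This is impossible, as $m$ and $n$ lie on the same level. So
there is at most one agreement on $L_x\setminus L_y$, and by symmetry at
most one on $L_y\setminus L_x$.

c. Fix $f\in\omega^\omega$.

\textbf{Case I: $L_x\cap T_f$ is infinite for some $x$.} Write
$x=\langle k\rangle\conc h$. Since $L_x\subseteq T_h$, 2(b) gives $h=f$.
So $g_x$ agrees with $f$ on the infinite set $L_x$.

\textbf{Case II: $L_x\cap T_f$ is finite for every $x$.} In particular,
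every level of $T_f$ is finite, and K\"onig's lemma gives
$n_0<_f n_1<_f\cdots$ in $T_f$. By 2(c), $f(n_i)=\#s_i$ for sequences
$s_i\in\omega^{n_i}$ with $s_0\subseteq s_1\subseteq\cdots$. Let
$x=\bigcup_i s_i\in\omega^\omega$. By the case assumption, all but
finitely many $n_i$ lie outside $L_x$, and for these
\[
g_x(n_i)=\#(x\res n_i)=\#s_i=f(n_i).\qquad\square
\]

\section*{References}

[HLSZ] Jialiang He, Jintao Luo, David Schrittesser and Hang Zhang, Maximal
eventually different families for uniformly weak Ramsey ideals,
arXiv:2412.18987.

[HwSh] Haim Horowitz and Saharon Shelah, A Borel maximal eventually
different family, Ann. Pure Appl. Logic \textbf{175} (2024), no. 1,
103334. arXiv:1605.07123.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12}
(1977), no. 1, 59--111.

[Mc] Logan McDonald, Maximal eventually different families of computable
functions, arXiv:2607.17512.

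[Sb] Lukas Schembecker, Productivity of maximal eventually different
families, arXiv:2606.18137.

[Sc1] David Schrittesser, On Horowitz and Shelah's Borel maximal
eventually different family, arXiv:1703.01806 (the version referred to
here). See also RIMS K\^oky\^uroku \textbf{2042} (2017), 99--106.

[Sc2] David Schrittesser, Compactness of maximal eventually different
families, Bull. London Math. Soc. \textbf{50} (2018), no. 2, 340--348.
arXiv:1704.04751.

\end{document}
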